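# The exact persistence threshold of normally hyperbolic invariant manifolds in bounded geometry

Claude

*Autonomous unpublished manuscript*

## Preface

In this paper we determine how large a perturbation a normally hyperbolic invariant manifold (NHIM) can withstand. Eldering [E] proved that noncompact NHIMs in bounded geometry persist when the $C^1$ norm of the perturbation is below some unspecified $\delta$. We require smallness in $C^0$ only, and find the optimal bound on the derivative.

This bound is a number $\delta_r$ determined by the linearized flow along the manifold. Below $\delta_r$ the manifold persists as a $C^r$ NHIM, under autonomous as well as time-dependent perturbations. Above $\delta_r$ persistence fails for time-dependent perturbations of arbitrarily small amplitude. We also give an explicit lower bound for $\delta_r$, which is optimal already for autonomous perturbations. To my knowledge the threshold theorem is new for compact manifolds too.

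Section 1 contains an example, the history and the results. Section 2 treats linear systems. Persistence is proved in Section 3 and breakdown in Section 4. Section 5 adds the explicit bound, immersed manifolds, and the necessity of normal hyperbolicity.

## 1 Introduction

### 1.1 An example

Fix a smooth $\chi_0\colon\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. We call $\chi(z)=\chi_0(\kappa\log|z|)$ a *logarithmic cut-off*. It equals $1$ near the origin. As $\kappa\downarrow0$, its support shrinks to the origin and $\sup|z||D\chi(z)|\to0$.

The following is a quantitative form of [E, Examples 1.1 and 1.2].

**Example 1.1 (Breakdown at a definite size).** Let $r\ge1$ and $0\le ra<b$. On $S^1\times\mathbb R$ let $v=(-a\sin x,-by)$ near $M=\{y=0\}$, and put $A=Dv(0)$. For a matrix $B$ of norm $\beta$, the autonomous perturbation
$$w(z)=\chi(z)\big((A+B)z-v(z)\big)$$
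has arbitrarily small amplitude, and $\|Dw\|$ is arbitrarily close to $\beta$. Take $\beta$ slightly larger than $(b-ra)/(r+1)$.

If $r=1$, let $B$ be skew-symmetric. The origin becomes a focus, so no invariant $C^1$ curve passes through it.

If $r>1$, let $B=\operatorname{diag}(-\beta,\beta)$, and add a small upward bump at a point of the positive $x$-axis in the linear region. The orbits that stay near $M$ now contain, near the origin, the graph of $c\max(x,0)^s$ with $c>0$ and $s=(b-\beta)/(a+\beta)<r$. This graph is not $C^r$.

We shall see that no breakdown occurs below $(b-ra)/(r+1)$.

### 1.2 Historical overview

Persistence of compact NHIMs is due to Fenichel [F] and Hirsch, Pugh, and Shub [HPS], and its converse to Mañé [M1]. Noncompact manifolds in Banach spaces, with both normal bundles and pointwise rates, are treated by Bates, Lu, and Zeng [BLZ] and by Chen [Ch]. Eldering [E] treats ambient manifolds of bounded geometry. These works do not identify the admissible size of the perturbation.

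Capiński and Zgliczyński [CZ] give explicit sufficient inequalities for compact manifolds. Huang, Li, and Wang [HLW] study the sharp threshold for invariant circles of a model family of maps.

The closest sharp results concern inertial manifolds, where a self-adjoint linear equation is perturbed by a nonlinearity with Lipschitz constant $L$. Miklavčič [Mi] and Romanov [R] found the optimal gap condition $\lambda_{N+1}-\lambda_N>2L$. See [KZ] for higher smoothness and [An] for frequency conditions. Our explicit bound carries their $L^2$ argument over to NHIMs. Our exact threshold is a stability radius in the spirit of Hinrichsen and Pritchard [HP], and does not presuppose a cone or frequency condition.

### 1.3 Problem statement and results

Fix $r=k+\alpha$ with $k\ge1$ an integer and $\alpha\in[0,1]$. Let $Q$ be an $n$-dimensional Riemannian manifold of bounded geometry. Thus $Q$ is complete, its injectivity radius is positive, and its curvature and all covariant derivatives thereof are bounded.

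A family of vector fields or maps is *uniformly $C^r$* if, in normal coordinates of a fixed radius, the derivatives up to order $k$ have a common bound and those of order $k$ have a common modulus of continuity. If $\alpha>0$, this modulus must be $Cs^\alpha$. A family of closed submanifolds is *uniformly $C^r$* if, in a normal coordinate ball of fixed radius around each of its points, each member is a graph over its tangent space, and the graph functions are uniformly $C^r$.

Throughout, $v$ is a uniformly $C^r$ vector field with flow $\Phi^t$, and $M$ is a connected, invariant, uniformly $C^1$ submanifold of dimension $n_0\ge1$. Immersions are treated in Section 5.2.

A *perturbation* is a vector field $w(t,x)$, measurable in $t$, such that the fields $w(t,\cdot)$ are uniformly $C^r$. Let $U_\eta=\{x:d(x,M)\le\eta\}$ and
$$M_t(w)=\{y(t):\ y\colon\mathbb R\to U_\eta\text{ solves }\dot y=v(y)+w(s,y)\}.$$
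For autonomous $w$ this is the maximal invariant set in $U_\eta$.

**Definition 1.2 (Hyperbolic linear system).** Let $A\colon\mathbb R\to\mathbb R^{n\times n}$ be bounded and measurable, with solution operator $\Psi(t,s)$. We call $A$ *$r$-hyperbolic* if there are $C,\lambda>0$ and an invariant splitting $E^-(t)\oplus E^0(t)\oplus E^+(t)$, with projections $\|P_*(t)\|\le C$, such that $\Psi_*(t,s)=\Psi(t,s)P_*(s)$ satisfy
$$\|\Psi_-(t,s)\|\,\|\Psi_0(s,t)\|^j\le Ce^{-\lambda(t-s)},\qquad
\|\Psi_+(s,t)\|\,\|\Psi_0(t,s)\|^j\le Ce^{-\lambda(t-s)}\tag{1.1}$$
for $t\ge s$ and $0\le j\le r$. A family is *uniformly* $r$-hyperbolic if $C$, $\lambda$, the bound on $A$ and the three dimensions are common to its members.

For $m\in M$, let $A_m(t)$ be the matrix of $\nabla v$ in a parallel orthonormal frame along $\Phi^t(m)$. It generates the tangent flow.

**Definition 1.3 (Hyperbolicity radius).** We call $M$ an *$r$-NHIM* if the $A_m$ are uniformly $r$-hyperbolic with $E^0=TM$. A *NHIM* is a $1$-NHIM. For an $r$-NHIM, let $\delta_r$ be the supremum of all $\delta$ for which
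$$\{A_m+B:\ m\in M,\ B\text{ measurable},\ \sup_t\|B(t)\|\le\delta\}$$
is uniformly $r$-hyperbolic. Otherwise put $\delta_r=0$.

By Lemma 2.2, every $r$-NHIM has $\delta_r>0$.

**Theorem 1.4 (Persistence below the threshold).** *Let $0\le\delta<\delta_r$. There is an $L$ such that for each sufficiently small $\eta>0$ there is an $\varepsilon>0$ with the following properties. Call a perturbation admissible if $\|w\|\le\varepsilon$ and $\|\nabla w\|\le\delta$. For admissible $w,w'$:*

1. *The sets $M_t(w)$ form a uniformly $C^r$ family of submanifolds diffeomorphic to $M$. The estimates depend on $w$ only through its $C^r$ bounds and modulus.*
2. *The variational equations along the solutions in $M_t(w)$ are uniformly $r$-hyperbolic with $E^0=TM_t(w)$. The constants do not depend on $w$.*
3. *We have $M_t(0)=M$ and $d_H(M_t(w),M_t(w'))\le L\|w-w'\|$.*
4. *If $1\le j\le k$ and $w\to0$ in the uniform $C^j$ norm, then $M_t(w)\to M$ uniformly in $C^j$.*

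**Theorem 1.5 (Breakdown above the threshold).** *Let $M$ be a NHIM and $\delta>\delta_r$. For each sufficiently small $\eta$ and every $\varepsilon>0$ there is a perturbation with $\|w\|<\varepsilon$ and $\|\nabla w\|<\delta$ for which one of the following holds.*

*(a) The sets $M_t(w)$ do not form a uniformly $C^r$ family of submanifolds diffeomorphic to $M$.*

*(b) There are perturbations $g_l$, tending to zero with all spatial derivatives, such that $\sup_td_H(M_t(w+g_l),M_t(w))\not\to0$.*

*If $M$ is compact, then $w$ can be chosen to satisfy (a).*

**Theorem 1.6 (Explicit bound).** *Let $T_MQ=E^-\oplus TM\oplus E^+$ be a continuous invariant splitting with bounded projections $\pi_-,\pi_0,\pi_+$. Suppose that $0\le r\rho_M<\rho_N$ and*
$$\|D\Phi^{\pm t}|_{TM}\|\le C_0e^{\rho_Mt},\qquad\|D\Phi^{\pm t}|_{E^\mp}\|\le C_0e^{-\rho_Nt}\qquad(t\ge0).\tag{1.2}$$
*Let $K$ be $C_0$ times the ratio of the supremum to the infimum of $(\sum_*|\pi_*\xi|^2)^{1/2}$ over unit vectors $\xi\in T_MQ$. Then*
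$$\delta_r\ge\frac{\rho_N-r\rho_M}{(r+1)K}.$$

For an orthogonal splitting with $C_0=1$ we have $K=1$. Example 1.1 shows that the bound is then optimal for all $\rho_M,\rho_N,r$, even for autonomous perturbations.

Theorems 1.4 and 1.5 together with Proposition 5.1 give a statement without any hyperbolicity assumption.

**Corollary 1.7 (Exact threshold).** *Let $M$ be any connected, invariant, uniformly $C^1$ submanifold of positive dimension. Assertions 1 and 3 of Theorem 1.4 hold for every $\delta<\delta_r$, and they do not both hold for any $\delta>\delta_r$.*

**Remark 1.8.**

1. Theorem 1.4 and Section 5.2 contain [E, Thm 3.1]. That theorem assumes $k\ge2$, $E^+=0$, the rates (1.2), a $C^r$ manifold and a $C^1$ small perturbation. It gives $C^{k-1}$ closeness and does not include assertion 2. Its uniqueness statement follows because a closed invariant $n_0$-manifold in $U_\eta$ is open and closed in the connected manifold $M_t(w)$.

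2. The derivative of $w$ need not tend to zero with its amplitude. For instance, $w=\varepsilon f(t,x/\varepsilon)$ on $\mathbb R^n$ is covered when $\|Df\|<\delta_r$.

3. For an individual system, autonomous perturbations can have a larger threshold, which we do not determine. The field $v=(1,-y)$ near $M=\mathbb R\times\{0\}$ has $\delta_r=1/(r+1)$. But for autonomous $w$ the orbits solve $dy/dx=(w_2-y)/(1+w_1)$, which is uniformly contracting near $M$ when $\delta<1$ and $\varepsilon$ is small. We also make no claim at $\delta=\delta_r$.

### 1.4 Outline of the proof

A ball of matrices is convex. So the difference of two nearby perturbed solutions solves a linear system that is locally close to one in Definition 1.3. If the two solutions separate while both stay near $M$, their difference becomes nearly tangent to $M$. These two facts replace a cone condition and give uniqueness and Lipschitz estimates. Existence comes from Brouwer's theorem, and smoothness from invariant Taylor polynomials.

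For the converse we realize linear perturbations along an orbit. We combine infinitely many of them into one perturbation by placing them in distant time intervals.

### 1.5 Notation

Norms of fields are supremum norms, and $d_H$ is the Hausdorff distance. We write $E^{0+}=E^0\oplus E^+$ and $E^{-0}=E^-\oplus E^0$, and likewise for $P$ and $\Psi$. Tangent spaces at nearby points are identified by parallel transport along the shortest geodesic. Constants $C$ may change from line to line.

Curves are Lipschitz. The *defect* of a curve $y$ for a field $u$ is $|\dot y-u(t,y)|$. A *$\tau$-pseudo-orbit* is a curve in $U_\tau$ with defect at most $\tau$ for $v$.

Along a solution $x(t)$ of $u$ we use *moving coordinates* $z=\exp_{x(t)}^{-1}y$, expressed in a parallel orthonormal frame. In these coordinates $u$ becomes $F(t,z)=u_{x(t)}(t,z)+J(t,z)\dot x$. Here $u_x$ is the normal coordinate representation, and $J$ is the covariant derivative of $\exp_x^{-1}y$ with respect to $x$.

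In bounded geometry $J$ is uniformly smooth in $z$, we have $J=-\mathrm{Id}+O(|z|^2)$, and the Christoffel symbols are $O(|z|)$. Hence
$$F(t,0)=0,\qquad D_zF(t,z)=\nabla u(t,y)+O(|z|),\tag{1.3}$$
with a constant controlled by $\|u\|$ and $\|\nabla u\|$.

By linear interpolation in moving coordinates, points within $\tau$ of $m\in M$ and of $\Phi^1(m)$ can be *joined* in unit time by a curve in $U_\tau$ with defect $O(\tau)$ for $v$.

## 2 Growth estimates for linear systems

The first two lemmas are versions of standard facts on domination and dichotomies, compare [BG, P]. Let $\mathcal H$ be a uniformly $r$-hyperbolic family.

**Lemma 2.1 (Locality of the splitting).** *For each $\theta>0$ there are $T,\kappa>0$ with the following property. If $A,A'\in\mathcal H$ are $\kappa$-close on $[s-T,s]$, then their spaces $E^+(s)$ and $E^{0+}(s)$ are $\theta$-close. The same holds for $E^-(s)$ and $E^{-0}(s)$ with the interval $[s,s+T]$.*

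*Proof.* Let $(E,F)$ be $(E^-,E^{0+})$ or $(E^{-0},E^+)$, and assume both spaces are nonzero. Put $\Psi=\Psi(s,s-T)$, and let $\mu$ be the least expansion of $\Psi$ on $F$. Primes refer to $A'$.

By (1.1), $\|\Psi|_E\|\le Ce^{-\lambda T}\mu$. The minimax principle therefore places the $(\dim F)$-th largest singular value of $\Psi$ in $[\mu,C\mu]$. For fixed $T$, the map $\Psi'\Psi^{-1}$ tends to the identity as $\kappa\to0$. So $\mu'\le C\mu$ for small $\kappa$.

A unit vector $f\in F(s)$ is close to $\Psi'\Psi^{-1}f$. The $E'$-component of the latter has norm at most $Ce^{-\lambda T}\mu'/\mu\le Ce^{-\lambda T}$. Choose $T$ large and then $\kappa$ small. Time reversal gives the last assertion. ∎

**Lemma 2.2 (Patching).** *Given a bound on $\|A\|$, there are $T,\kappa>0$ such that the systems $A$ that are $\kappa$-close to some member of $\mathcal H$ on each interval of length $3T$ are uniformly $r$-hyperbolic, with the same dimensions as $\mathcal H$.*

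*Proof.* Let $A_j\in\mathcal H$ approximate $A$ on $[(j-1)T,(j+2)T]$. At time $jT$, use the splitting of $A_j$ and the norm $|z|=\max_*|P_*z|$.

By Lemma 2.1, a map close to the identity carries the splitting of $A_j$ at time $(j+1)T$ to that of $A_{j+1}$. So for large $T$, and then small $\kappa$,
$$\Psi_A((j+1)T,jT)=R_jD_j,$$
where $D_j$ preserves the splittings and $R_j$ is as close to the identity as we wish. By (1.1) we can also arrange $2\nu_j(2\mu_j)^r\le\frac12$, where
$$\nu_j=\|D_j|_{E^-}\|,\qquad\mu_j=\max\big(1,\|(D_j|_{E^{0+}})^{-1}\|\big).$$

The map $R_jD_j$ preserves the cone $|P_-z|\le|z|/10$, and multiplies norms in it by at least $1/(2\mu_j)$. Its inverse preserves the cone $|P_{0+}z|\le|z|/10$, and multiplies norms in it by at least $1/(2\nu_j)$.

Take subsequential limits of the images of $E^{0+}$ from the distant past and of $E^-$ from the distant future. This gives invariant spaces $\tilde E^{0+}$ and $\tilde E^-$ in these cones. Time reversal gives $\tilde E^{-0}$ and $\tilde E^+$.

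The space $\tilde E^0=\tilde E^{0+}\cap\tilde E^{-0}$ has dimension at least $\dim E^0$ and lies in the cone $|P_\pm z|\le|z|/10$. Hence $\tilde E^-\oplus\tilde E^0\oplus\tilde E^+$ is a splitting with bounded projections. Multiplying the estimates over $j$ gives (1.1). ∎

**Lemma 2.3 (Systems along pseudo-orbits).** *Let $\delta'<\delta_r$. For small $\tau$, the systems $\hat A$ along $\tau$-pseudo-orbits $x$ with $\|\hat A-\nabla v(x)\|\le\delta'$ are uniformly $r$-hyperbolic.*

*Let also $m\in M$ and $d(m,x(s))\le\tau$. If $\|\hat A-\nabla v(x)\|\le\tau$ on $(-\infty,s]$, then $E^+(s)$ and $E^{0+}(s)$ tend uniformly to the corresponding spaces at $m$ as $\tau\to0$. The same holds for $E^-(s)$ and $E^{-0}(s)$ with the interval $[s,\infty)$.*

*Proof.* On an interval of fixed length, Gronwall's inequality makes $x$ close to an orbit in $M$, in position and in velocity. Parallel frames along the two curves that agree at one time then stay close. Since $\nabla v$ is uniformly continuous, $\hat A$ is close on this interval to a system $A_m+B$ with $\|B\|\le\delta'$. Now apply Lemmas 2.2 and 2.1. ∎

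In particular, the projections $\pi_*$ along $M$ are uniformly continuous.

## 3 Persistence below the threshold

### 3.1 Preparation of the system

Fix $\delta<\delta'<\delta_r$, and take $C,\lambda$ from Lemma 2.3. We choose small constants in the order $\theta,\rho,\eta,\sigma,\varepsilon$, each sufficiently small in terms of the earlier ones.

Let $W^u_t(w)$ be the set of values at time $t$ of solutions of $v+w$ that stay in $U_\eta$ on $(-\infty,t]$. Define $W^s_t(w)$ likewise with $[t,\infty)$. Then $M_t(w)=W^u_t(w)\cap W^s_t(w)$, and all three sets are closed. We formulate statements for $W^u$ at $t=0$, and also use their time translates and time reversals.

Let $w$ be admissible, and let $x\colon(-\infty,0]\to U_\eta$ solve $v+w$. Extend $x$ to an $O(\eta)$-pseudo-orbit by joining it to an orbit in $M$. Let $y\colon(-\infty,0]\to U_\eta$ be any curve with $d(x(0),y(0))<\rho$, and let $D(s)$ be its defect for $v+w$.

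Let $(s_0,0]$, with $s_0\ge-\infty$, be the maximal interval on which $d(x,y)<\rho$. On this interval $z=\exp_x^{-1}y$ satisfies
$$\dot z=\hat A(s)z+\zeta(s),\qquad\hat A(s)=\int_0^1D_zF(s,uz(s))\,du,\qquad|\zeta|\le2D.\tag{3.1}$$
Put $\hat A=\nabla v(x)$ at all other times. By (1.3) and the uniform continuity of $\nabla v$, we have $\|\hat A-\nabla v(x)\|\le\delta'$ for small $\rho$. This uses only the bound on $\nabla w$, so $\rho$ does not depend on $w$. By Lemma 2.3, $\hat A$ is $r$-hyperbolic.

**Lemma 3.1 (Chord estimate).** *With the projections of $\hat A$,*
$$|P_-z(0)|\le\theta e^{\lambda s_0}|z(0)|+C\int_{-\infty}^0e^{\lambda s}D(s)\,ds.\tag{3.2}$$

*Proof.* If $s_0=-\infty$, then $z$ is bounded, and variation of constants gives $P_-z(0)=\int_{-\infty}^0\Psi_-(0,s)\zeta(s)\,ds$.

Otherwise $|z(s_0)|=\rho$, while $x(s_0)$ and $y(s_0)$ are within $\eta$ of points $m,m'\in M$. Since $M$ is uniformly $C^1$, the vector $z(s_0)$ is within $o(\rho)+O(\eta)$ of $T_mM$. By Lemma 2.3, $E^{0+}(s_0)$ is close to $T_mM\oplus E_m^+$. Thus $|P_-z(s_0)|\le\theta'|P_{0+}z(s_0)|$ with $\theta'$ as small as we wish.

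Variation of constants gives
$$P_-z(0)=\Psi_-(0,s_0)z(s_0)+\int_{s_0}^0\Psi_-(0,s)\zeta(s)\,ds,$$
$$P_{0+}z(s_0)=\Psi_{0+}(s_0,0)z(0)-\int_{s_0}^0\Psi_{0+}(s_0,s)\zeta(s)\,ds.$$
For $s_0\le s\le0$, (1.1) implies
$$\|\Psi_-(0,s_0)\|\,\|\Psi_{0+}(s_0,s)\|\le\|\Psi_-(0,s)\|\,\|\Psi_-(s,s_0)\|\,\|\Psi_{0+}(s_0,s)\|\le Ce^{\lambda s_0}.$$
Substituting, and taking $C\theta'\le\theta$, proves (3.2). ∎

**Corollary 3.2 (Distance to $M$).** *Let $y\colon(-\infty,0]\to U_\eta$ be a curve with $y(0)=\exp_mz$, where $m\in M$ and $|z|\le\eta$. Then*
$$|\pi_-z|\le\tfrac14|z|+C\int_{-\infty}^0e^{\lambda s}|\dot y-v(y)|\,ds.\tag{3.3}$$
*For every perturbation $w$, admissible or not, and every $p\in M_t(w)$,*
$$d(p,M)\le C\int_{\mathbb R}e^{-\lambda|s-t|}\|w(s,\cdot)\|\,ds.\tag{3.4}$$

*Proof.* Apply Lemma 3.1 with the zero perturbation and $x(s)=\Phi^s(m)$. For small $\rho$ the system $\hat A$ is close to $A_m$, so $P_-$ is close to $\pi_-$. This gives (3.3).

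For (3.4), let $m\in M$ be nearest to $p$. Then $z\perp T_mM$, so $|z|\le|\pi_-z|+|\pi_+z|$. Add (3.3) to its time reversal. ∎

In particular, $M_t(0)=M$, and $M_t(w)\subset U_{C\varepsilon}$ for admissible $w$.

### 3.2 Existence and Lipschitz regularity

For $m\in M$ we use the box
$$D_m=\{\exp_m(a+b+c):\ a\in E^-_m,\ b\in E^+_m,\ c\in T_mM,\ |a|,|b|,|c|\le\sigma\}.$$
The next lemma is topological, as are the existence results of [CK]. It needs no bound on $\nabla w$.

**Lemma 3.3 (Existence of backward solutions).** *Let $\|w\|\le\varepsilon$. For all $m,b,c$ as above, there is an $a$ with $\exp_m(a+b+c)\in W^u_0(w)\cap D_m$.*

*Proof.* Choose $T$ such that $f=\Phi^T$ satisfies $\|Df|_{E^-}\|,\|Df^{-1}|_{E^+}\|\le\frac18$. Let $f_j$ be the flow of $v+w$ from time $(j-1)T$ to time $jT$. For $p\in M$, let $\gamma_p$ be the local graph parametrization of $M$ over $T_pM$.

Fix $N$. The first unknowns are vectors $c_j\in T_{m_j}M$ with $|c_j|\le2\sigma$, for $-N<j\le0$. They determine the base points recursively by
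$$m_0=m,\qquad m_{j-1}=f^{-1}(\gamma_{m_j}(c_j)).$$
The other unknowns are $a_j\in E^-_{m_j}$ and $b_j\in E^+_{m_j}$ of norm at most $\sigma$, for $-N\le j\le0$, with $a_{-N}=0$ and $b_0=b$ fixed. Put $z_j=a_j+b_j$ for $j<0$, and $z_0=a_0+b+c$.

By uniform continuity of $Df$ and of the splitting,
$$\exp_{m_j}^{-1}f_j(\exp_{m_{j-1}}z_{j-1})=c_j+L_j^-a_{j-1}+L_j^+b_{j-1}+R_j,\qquad|R_j|=o(\sigma)+O(\varepsilon).$$
Here $L_j^\pm\colon E^\pm_{m_{j-1}}\to E^\pm_{m_j}$ is $Df$ followed by parallel transport and $\pi_\pm$. We may assume that $\|L_j^-\|,\|(L_j^+)^{-1}\|\le\frac14$ and $|\pi_*R_j|\le\sigma/2$. The points $\exp_{m_j}z_j$ lie on one solution exactly when
$$c_j=\pi_0z_j-\pi_0R_j,\qquad a_j=L_j^-a_{j-1}+\pi_-R_j,\qquad b_{j-1}=(L_j^+)^{-1}(b_j-\pi_+R_j).$$
The right-hand sides obey the bounds imposed on the unknowns.

The space of unknowns is an iterated bundle of Euclidean balls over a point. Each stage has a compact contractible base, so it admits a continuous orthonormal frame. Express the unknowns and the right-hand sides in these same frames. We obtain a continuous map from a product of balls into itself, which has a fixed point by Brouwer's theorem.

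The resulting solution stays within $O(\sigma)\le\eta$ of $M$ on $[-NT,0]$. Any limit point of $a_0$ as $N\to\infty$ has the required property. ∎

**Proposition 3.4 (Lipschitz graphs).** *For admissible $w$, the set $W^u_0(w)\cap D_m$ is a graph $a=h^u_w(b,c)$ over $|b|,|c|\le\sigma$, and*
$$|h^u_w(b,c)-h^u_{w'}(b',c')|\le C\big(|b-b'|+|c-c'|+\|w-w'\|\big).\tag{3.5}$$

*Proof.* Apply Lemma 3.1 to backward solutions of $v+w$ and $v+w'$ that end at $(a,b,c)$ and $(a',b',c')$. Then $D\le\|w-w'\|$, and $z(0)$ is the coordinate difference up to a relative error $O(\sigma)$.

Since $\hat A=\nabla v(x)$ for positive times, $E^-(0)$ is close to $E^-_m$. So $|P_-(a'-a)|\ge\frac12|a'-a|$, while $\|P_-\|\le C$. For small $\theta$ and $\sigma$, (3.2) therefore bounds $|a'-a|$ by the right-hand side of (3.5). Existence is Lemma 3.3. ∎

In the same way, $W^s_0(w)\cap D_m$ is a graph $b=h^s_w(a,c)$.

### 3.3 Smoothness

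We use the classical converse of Taylor's theorem [AR] in the following form.

**Lemma 3.5 (Converse Taylor theorem).** *Let $\omega$ be a nondecreasing modulus of continuity, and let $h$ be a function on a ball. Suppose that for each $u$ there is a polynomial $q_u$ of degree at most $k$, with uniformly bounded coefficients, such that*
$$|h(u')-q_u(u')|\le\omega(|u'-u|)\,|u'-u|^k.$$
*Then $h$ is $C^k$ with bounded derivatives. On the ball of half the radius, $D^kh$ has modulus $C\omega(2s)$ for small $s$.*

*Proof.* Put $s=|u-u'|$. On $B(u',s)$ we have $|q_u-q_{u'}|\le C\omega(2s)s^k$. Equivalence of norms on polynomials gives $|D^j(q_u-q_{u'})(u')|\le C\omega(2s)s^{k-j}$. So the functions $h_j(u)=D^jq_u(u)$ satisfy $h_0=h$ and $Dh_j=h_{j+1}$ for $j<k$, and $h_k$ has the stated modulus. ∎

**Proposition 3.6 (First derivative).** *For admissible $w$, the functions $h^u_w,h^s_w$ are uniformly $C^1$ on the half-size boxes. The sets $M_t(w)$ are uniformly $C^1$ submanifolds of dimension $n_0$, and assertion 2 of Theorem 1.4 holds.*

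*Proof.* Let $x$ be the backward solution through $p\in W^u_0(w)\cap D_m$, extended as before. Consider the system equal to $\nabla(v+w)(x)$ for negative times and to $\nabla v(x)$ afterwards. Let $F_p$ be its space $E^{0+}(0)$. By Lemma 2.3, $F_p$ is uniformly transverse to $E^-_m$.

Let $y$ be another backward solution in $U_\eta$, and let $z(0)\to0$. Gronwall's inequality gives $s_0\to-\infty$, and $\hat A\to\nabla(v+w)(x)$ on compact subintervals of $(-\infty,0]$. By Lemma 2.1, the space $E^{0+}(0)$ of $\hat A$ tends to $F_p$. Now (3.2) gives $d(z(0),F_p)=o(|z(0)|)$, at a rate that depends on $w$ only through the modulus of $\nabla w$. By Lemma 3.5, $h^u_w$ is uniformly $C^1$ with tangent space $F_p$. The same applies to $h^s_w$.

Let $p\in M_0(w)$. It lies near the centre of a box, in which $M_0(w)$ is the zero set of
$$G_w=\big(a-h^u_w(b,c),\ b-h^s_w(a,c)\big).$$
By Lemma 2.3, the variational equation through $p$ is $r$-hyperbolic with uniform constants. By Lemma 2.1, its spaces $E^{0+}$ and $E^{-0}$ are the tangent spaces of the two graphs. Consequently $\Gamma(a,b)=P_-a+P_+b$ is a right inverse of $DG_w(p)$, with norm bounded independently of $w$, and $\ker DG_w(p)=E^0$. The implicit function theorem completes the proof. ∎

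For higher derivatives we compare the manifold with formally invariant polynomials. This resembles the higher order cones of [CZ].

**Proposition 3.7 (Higher order derivatives).** *The submanifolds $M_t(w)$ are uniformly $C^r$.*

*Proof.* The letter $\omega$ denotes bounded nondecreasing moduli determined by the $C^r$ data of $v+w$. If $\alpha>0$, they satisfy $\omega(s)\le Cs^\alpha$. Assume $E^-\ne0$, since otherwise the construction for this bundle is empty.

For $x\in M_t(w)$, let $x'$ be the point of its solution at time $t-T$. In normal coordinates at $x'$ and $x$, the flow is a uniformly $C^r$ map $f=(f^-,f^{0+})$ of $(a,u)\in E^-\oplus E^{0+}$, with $Df(0)=\Psi_-\oplus\Psi_{0+}$. Put $\nu=\|\Psi_-\|$ and $\mu=\max(1,\|\Psi_{0+}^{-1}\|)$. Fix $T$ such that $2\nu(2\mu)^r\le\frac12$ for all $t$ and $x$.

We construct polynomials $p_x\colon E^{0+}\to E^-$, with terms of degrees $2,\dots,k$, such that
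$$f^-(p_{x'}(u),u)=p_x\big(f^{0+}(p_{x'}(u),u)\big)$$
up to order $k$. In degree $j$ this reads
$$p_x^{(j)}=\Psi_-\,p_{x'}^{(j)}\circ\Psi_{0+}^{-1}+q_x^{(j)},$$
where $q_x^{(j)}$ involves only derivatives of $f$ and terms of lower degree. Since $\nu\mu^j\le\frac14$, induction on $j$ and a geometric series give a bounded solution.

Put $H_x(a,u)=a-p_x(u)$. Let $y\in M_t(w)$ have distance $s\le\rho_1$ from $x$, and let its preimage $y'$ have distance $s'$ from $x'$. For a small uniform $\rho_1$,
$$s'\le2\mu s,\qquad|H_x(y)|\le2\nu|H_{x'}(y')|+\omega(s)s^k.\tag{3.6}$$
The first inequality holds because $M_t(w)$ is uniformly $C^1$ and tangent to $E^0$. For the second, write $y'=(a,u)$ and compare it with $(p_{x'}(u),u)$. At the latter point, Taylor's theorem bounds $H_x\circ f$ by $\omega(s)s^k$. Between the two points, $\partial_a(H_x\circ f)=\Psi_-+o(1)$, and $\nu$ is bounded away from zero.

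Iterate (3.6) backwards, with distances $s_i$, until $s_i>\rho_1$ for the first time. At that step $|H|\le C\le\omega(s_i)s_i^k$, after enlarging $\omega$. If this never happens, the remainder tends to zero. In both cases
$$|H_x(y)|\le\sum_i\Big(\prod_{l<i}2\nu_l\Big)\omega(s_i)s_i^k,\qquad s_i\le s\prod_{l<i}2\mu_l.$$
If $\alpha>0$, the sum is at most $Cs^r$. If $\alpha=0$, it is at most $s^k\sum_i2^{-i}\omega(C^is)$, and this series is again a modulus. Thus $|H_x(y)|\le\omega(s)s^k$.

Time reversal gives a similar polynomial $H_x^+$ with values in $E^+$. The map $(H_x,P_0,H_x^+)$ has bounded coefficients, and its derivative at $0$ is the identity. So $H_x=H_x^+=0$ defines a uniformly smooth $n_0$-disc tangent to $M_t(w)$ at $x$, and $y$ is within $C\omega(s)s^k$ of this disc.

In one fixed graph chart of $M_t(w)$, these discs are graphs of uniformly smooth functions. Their Taylor polynomials satisfy the hypothesis of Lemma 3.5. ∎

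### 3.4 Completing the proof of Theorem 1.4

*Assertion 3.* The perturbations $w_s=(1-s)w+sw'$, $0\le s\le1$, are admissible and have common $C^r$ data. Let $p\in M_t(w_s)$. With $\Gamma$ as in Proposition 3.6, estimate (3.5) gives
$$|G_{w_{s'}}(p+\Gamma\zeta)-\zeta|\le\tfrac12|\zeta|+C|s-s'|\,\|w-w'\|$$
on a ball whose radius is independent of $p,s,t$.

For small $|s-s'|$, Brouwer's theorem gives a zero with $|\zeta|\le2C|s-s'|\|w-w'\|$. Hence $d_H(M_t(w_s),M_t(w_{s'}))\le L|s-s'|\|w-w'\|$, where $L$ does not depend on $w,w'$. Sum over a fine partition of $[0,1]$. In particular, $M_t(w)$ is nonempty.

*Assertion 1.* Only the diffeomorphism type remains. Using the path $sw$, it suffices to show that two sufficiently Hausdorff close members $S,S'$ of a uniformly $C^1$ family are diffeomorphic. By the common modulus, they are $C^1$ close in charts.

Average the tangent projections of $S$ with a uniform partition of unity with small supports [E, §2.1], and take the spectral subspace for the eigenvalues near zero. This gives a $C^1$ field of planes $N_x$, nearly normal to $S$, with bounded derivative. The small disc $\exp_xN_x$ meets $S'$ transversally in one point $\phi(x)$. By the implicit function theorem, $\phi$ is $C^1$, and in graph charts it tends to the identity in $C^1$ as $d_H(S,S')\to0$. So $\phi$ is a diffeomorphism.

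*Assertion 4.* A sequence of perturbations that tends to zero in $C^j$ has a common modulus for its $j$-th derivatives. By Proposition 3.7 with $(k,\alpha)$ replaced by $(j,0)$, the corresponding graph functions have equicontinuous $j$-th derivatives. They converge uniformly by assertion 3, and hence in $C^j$. ∎

## 4 Breakdown above the threshold

We prove Theorem 1.5 by contraposition. Let $M$ be a NHIM, and take $\eta$ as in Section 3 for $r=1$ and $\delta=0$. We may decrease $\varepsilon$ so that Lemma 3.3 applies. Assume that neither (a) nor (b) occurs for any perturbation with $\|w\|<\varepsilon$ and $\|\nabla w\|<\delta$. We shall deduce that $\delta\le\delta_r$.

### 4.1 Uniformity of the estimates

A curve $y$ with defect at most $\tau$ for $v+w$ is a solution of $v+w+g$, where $g(t,\cdot)$ is a bump field of fixed radius centred at $y(t)$. Here $\|g\|\le2\tau$, and all spatial derivatives of $g$ are $O(\tau)$. Since (b) fails, each $w$ as above has a function $\omega_w$, tending to zero at zero, such that
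$$d(y(t),M_t(w))\le\omega_w(\tau)\quad\text{for all curves }y\colon\mathbb R\to U_\eta\text{ of defect at most }\tau.\tag{4.1}$$
This is the only use we make of the failure of (b).

**Lemma 4.1 (Combining perturbations).** *Let $w_i$ be a uniformly $C^r$ sequence of perturbations, each vanishing for large $|t|$, with $\sup_i\|w_i\|<\varepsilon$ and $\sup_i\|\nabla w_i\|<\delta$. Then there is a uniformly $C^r$ family of $n_0$-dimensional submanifolds $S_{i,t}\supset M_t(w_i)$.*

*Moreover, there is a function $\omega$, tending to zero at zero, with the following property. If $y\colon\mathbb R\to U_\eta$ has defect at most $\tau>0$ for $v+w_i$, and $d(y(t),M)\to0$ as $|t|\to\infty$, then $d(y(t),S_{i,t})\le\omega(\tau)$.*

*Proof.* Let $w$ be a sum of time translates of the $w_i$, in which each $w_i$ occurs infinitely often and the gaps between successive supports tend to infinity. Since (a) fails, the manifolds $M_t(w)$ are uniformly $C^r$.

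Let $T_l$ run through the translations used for $w_i$. By the Arzelà–Ascoli theorem, a subsequence of $M_{T_l+t}(w)$ converges locally to a submanifold $S_{i,t}$ with the same estimates.

Given $y$ and $t$, choose $R>|t|$ so large that $w_i$ vanishes outside $[-R,R]$ and $y(\pm R)$ are very close to points $m_\pm\in M$. Put $m'=\Phi^{-1}(m_-)$. By Lemma 3.3, $W^u_{T_l-R-1}(w)$ contains a point $\exp_{m'}a$ with $a\in E^-_{m'}$. The preceding gap is long, so $a\to0$ as $l\to\infty$, by (3.3).

Join this backward solution to the translate of $y|_{[-R,R]}$, and treat the other end in the same way. For large $R$, and then large $l$, the resulting curve has defect at most $\tau$ for $v+w$. So (4.1) gives $d(y(t),S_{i,t})\le\omega_w(\tau)$.

By (3.4), this applies to every solution of $v+w_i$ in $U_\eta$, with arbitrary $\tau$. Hence $M_t(w_i)\subset S_{i,t}$. ∎

### 4.2 Realization of linear perturbations

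Use moving coordinates along $x(t)=\Phi^t(m)$, in which $v$ becomes $F(t,z)$. Let $B$ have support in a compact interval $I$, with $\|B\|\le\beta<\delta$. With a logarithmic cut-off $\chi$, put
$$w_B(t,z)=\mathbf 1_I(t)\,\chi(z)\big((A_m(t)+B(t))z-F(t,z)\big).$$
One choice of $\chi$, depending on $\beta$, gives $\sup\|w_B\|<\varepsilon$ and $\sup\|\nabla w_B\|<\delta$, the suprema being over all $m,B,I$. These perturbations are uniformly $C^r$. For $t\in I$, the perturbed equation is $\dot z=(A_m+B)z$ on a ball of fixed radius.

Let $\Psi$ be the solution operator of $A_m+B$. Let $E_B^{0+},E_B^+$ be the invariant spaces that agree with the unperturbed ones before $I$. Let $E_B^{-0},E_B^-$ be those that agree with the unperturbed ones after $I$.

Before $I$ we have $W^u_t(w_B)=W^u_t(0)$, and after $I$ we have $W^s_t(w_B)=W^s_t(0)$. So at all times, $W^u_t(w_B)$ and $W^s_t(w_B)$ are $C^1$ manifolds near $z=0$, tangent to $E_B^{0+}$ and $E_B^{-0}$.

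We can *insert* a matrix $R$ close to the identity before time $s$, which means replacing $\Psi(s,s-1)$ by $R\Psi(s,s-1)$. Indeed,
$$\Psi(t,s)\big(\mathrm{Id}+(t-s+1)(R-\mathrm{Id})\big)\Psi(s,s-1),\qquad s-1\le t\le s,$$
is generated by changing $B$ by $O(\|R-\mathrm{Id}\|)$ on $[s-1,s]$.

### 4.3 The spectral gap condition

In the next four lemmas $B$ has compact support and $\|B\|\le\beta<\delta$. The constants depend on $\beta$, but not on $m$ or $B$. The time reversed statements hold as well.

**Lemma 4.2 (Transversality).** *We have $E_B^{0+}\cap E_B^-=0$.*

*Proof.* Suppose that a nonzero solution $\xi$ lies in both spaces. At a time $s$ after the support of $B$, insert a matrix that fixes $\xi(s)$. Such matrices induce all maps near the identity on $\mathbb R^n/\mathbb R\xi(s)$. Since $n_0\ge1$, we can therefore make $E_B^{0+}$ transverse to $E_B^{-0}$, while keeping $\|B\|<\delta$.

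Then $\xi(t)$ is tangent to $M_t(w_B)$, and it lies in $E^-_{x(t)}$ for large $t$. The manifolds $M_t(w_B)$ are uniformly $C^1$, so for all large $t$ they contain points at a fixed positive distance from $M$. This contradicts (3.4). ∎

We thus have a splitting with $E_B^0=E_B^{0+}\cap E_B^{-0}$. Near $0$, the set $M_t(w_B)$ is a $C^1$ manifold tangent to $E^0_B$. The next argument goes back to Mañé [M2].

**Lemma 4.3 (Domination).** *The projections of this splitting are uniformly bounded, and (1.1) holds uniformly for $j=1$.*

*Proof.* If the angle between $E_B^{0+}(s)$ and $E_B^-(s)$ were too small, an insertion before $s$ would make these spaces intersect, contrary to Lemma 4.2. So the projections are bounded.

Take unit vectors $\xi_-\in E_B^-(s)$ and $\xi\in E_B^{0+}(s)$, and write $\Psi=\Psi(t,s)$. Add $\kappa P_-$ to $B$ on $[s,t]$, and insert before $s$ a matrix that takes $\xi$ to $\xi+\kappa\xi_-$. For a small fixed $\kappa$, the new perturbation $B'$ has norm at most $(\beta+\delta)/2$.

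We have $E_{B'}^-(t)=E_B^-(t)$, while $E_{B'}^{0+}(t)$ contains $\Psi\xi+\kappa e^{\kappa(t-s)}\Psi\xi_-$. Applying the bounded projection $P_-$ of $B'$ to this vector gives $\kappa e^{\kappa(t-s)}|\Psi\xi_-|\le C|\Psi\xi|$. ∎

**Lemma 4.4 (Normal boundedness).** *We have $\|\Psi_-(t,s)\|\le C$ for $t\ge s$.*

*Proof.* Solutions in $E^-_B$ tend to zero as $t\to\infty$. If the lemma fails, there are therefore $m_i$, $B_i$, solutions $\xi_i$ in $E^-_{B_i}$, and times $s_i<t_i<t_i'$ such that
$$\max_{t\ge s_i}|\xi_i(t)|=|\xi_i(t_i)|=1,\qquad|\xi_i(s_i)|+|\xi_i(t_i')|\to0.$$
Realize $B_i$ by $w_i$ with $I_i\supset[s_i-1,t_i'+1]$, and apply Lemma 4.1.

Let $\phi_i$ be the piecewise linear function that equals $1$ on $[s_i,t_i']$ and $0$ outside $[s_i-1,t_i'+1]$. For a small fixed $a>0$, the defect of the curve $z=a\phi_i\xi_i$ tends to zero. Hence $d(a\xi_i(t_i),S_{i,t_i})\to0$.

But the $S_{i,t_i}$ are uniformly $C^1$ and tangent to $E^0_{B_i}$ at $0$, and $\xi_i(t_i)$ makes a definite angle with this space. For small $a$ this is a contradiction. ∎

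**Lemma 4.5 (Domination of order $r$).** *We have $\|\Psi_-(t,s)\|\,\|\Psi_0(s,t)\|^r\le C$ for $t\ge s$.*

*Proof.* By Lemma 4.3 we may assume $r>1$. If the claim fails, there is a sequence of data $m,B,s,t$ and unit vectors $\xi_-\in E_B^-(s)$, $\xi_0\in E_B^0(s)$, all depending on $i$, such that
$$K_i=|\Psi(t,s)\xi_-|\,/\,|\Psi(t,s)\xi_0|^r\to\infty.$$
Realize $B$ by $w_i$ with $I\supset[s-1,t]$, and put $\kappa_i=K_i^{-1/2}$.

For fixed $i$ and $\tau\to0$, choose solutions $p$ in $M_\bullet(w_i)$ and $q$ in $W^s_\bullet(w_i)$ with
$$p(s)=\tau(\xi_0+o(1)),\qquad q(s)-p(s)=\kappa_i\tau^r(\xi_-+o(1)).$$
This is possible because $W^s_s(w_i)$ is $C^1$ and $\xi_-$ is tangent to it at $0$.

For $t'\in[s-1,s]$ put $y=p+(t'-s+1)(q-p)$. Then $|y|\ge c\tau$, with $c>0$ independent of $i$. Let $\psi$ be a bump function supported in the ball of radius $\frac12$, with $\psi(0)=1$. The curve $y$ solves $v+w_i+g_i$ for
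$$g_i(t',z)=\mathbf 1_{[s-1,s]}(t')\,\psi\Big(\frac{z-y(t')}{c\tau}\Big)\big(q(t')-p(t')\big).$$
So $q(t)\in M_t(w_i+g_i)$. Since $g_i$ vanishes near $z=0$, the sets $M_t(w_i+g_i)$ and $M_t(w_i)$ agree near $0$.

Choose $\tau=\tau_i$ so small that $p(t),q(t)\to0$, and that the expansions
$$q(t)\approx\tau\Psi(t,s)\xi_0,\qquad q(t)-p(t)\approx\kappa_i\tau^r\Psi(t,s)\xi_-$$
have relative errors tending to zero. Each $g_i$ is smooth in $z$, with $C^{k,\alpha}$ norm $O(\kappa_i)\to0$. So for large $i$, Lemma 4.1 applies to the perturbations $w_i$ and $w_i+g_i$ together.

At time $t$ it gives uniformly $C^r$ manifolds $S\ni p(t)$ and $S'\ni q(t)$ that agree near $0$. They have the same $k$-jet there, so $d(q(t),S)\le C|q(t)|^r$. On the other hand, $q(t)-p(t)$ makes a definite angle with $T_0S=E_B^0(t)$, so $|q(t)-p(t)|\le Cd(q(t),S)$. Together these give $\kappa_iK_i\le C$, a contradiction. ∎

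### 4.4 Completing the proof of Theorem 1.5

Adding $\kappa P_-$ to $B$ on $[s,t]$ preserves the splitting and $\Psi_0$, and multiplies $\Psi_-(t,s)$ by $e^{\kappa(t-s)}$. Lemmas 4.4 and 4.5, applied with a slightly larger $\beta$, therefore give the first inequality in (1.1) for $j=0$ and $j=r$, and hence for all $j$ in between. The second inequality follows by time reversal. Lemma 2.2 removes the restriction that $B$ has compact support. Thus $\beta\le\delta_r$ for every $\beta<\delta$, as required.

Finally let $M$ be compact, and assume only that (a) never occurs. It suffices to prove (4.1). If it fails, there are curves $y_l$ in $U_\eta$ with defects tending to zero, and times $t_l$, such that $d(y_l(t_l),M_{t_l}(w))\ge c>0$.

Along a subsequence, $w(\cdot+t_l,x)$ converges weak-$*$ in time for every $x$. The limit $w^*$ is a perturbation with no larger bounds. Since the fields are equi-Lipschitz in $x$, locally uniform limits of the translated solutions, and of the translated $y_l$, solve $v+w^*$.

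Along a further subsequence, $M_{t_l}(w)$ converges to a compact $n_0$-manifold $S\subset M_0(w^*)$. The latter is a connected $n_0$-manifold, so it equals $S$. Yet a limit point of $y_l(t_l)$ lies in $M_0(w^*)$ at distance at least $c$ from $S$, a contradiction. ∎

## 5 Extension of results

We use the following form of Perron's dichotomy theorem. See [CL, Thm 3.17] for $p=2$ and [Co] for $p=\infty$.

> Let $A$ be a bounded matrix function on $\mathbb R$ and $p\in\{2,\infty\}$. If $d/dt-A$ has an inverse on $L^p(\mathbb R)$ of norm at most $N$, then $A$ has an exponential dichotomy on $\mathbb R$.

The dichotomy constants depend only on $N$ and $\|A\|$. To see this, apply the inverses of $d/dt-A\pm1/(2N)$, which have norm at most $2N$, to homogeneous solutions truncated to a unit interval. We also use roughness [Co]: the dimensions of a dichotomy are unchanged by uniformly small changes of $A$.

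### 5.1 The explicit bound

*Proof of Theorem 1.6.* Choose $\delta$ and $g$ with $K\delta<g<(\rho_N-r\rho_M)/(r+1)$. Put $\gamma_1=\rho_M+g$ and $\gamma_2=\rho_N-g$, so that $r\gamma_1<\gamma_2$.

For $\gamma_1\le|\gamma|\le\gamma_2$, the inverse of $d/dt-A_m+\gamma$ acts separately on the three subbundles. Each kernel is supported on a half-line and is bounded by $C_0e^{-g|t-s|}$. By Young's inequality, the inverse has $L^2$ norm at most $K/g$.

A Neumann series now shows that the operators $d/dt-A_m-B+\gamma$ with $\|B\|\le\delta$ have uniformly bounded inverses. So the systems $A_m+B-\gamma$ have dichotomies with uniform constants. By roughness along the path $sB$, their dimensions are those for $B=0$.

The stable spaces increase with $\gamma$, and the unstable spaces decrease. Hence the dichotomies at $-\gamma_2$ and $-\gamma_1$ coincide, as do those at $\gamma_1$ and $\gamma_2$. They define a splitting with bounded projections, normal rate $\gamma_2$ and tangential rate $\gamma_1$. Since $r\gamma_1<\gamma_2$, this gives (1.1). ∎

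### 5.2 Immersed submanifolds

Let $\iota\colon M\to Q$ be a complete, uniformly $C^1$ immersion [E, §2.3], with intrinsic distance $d_M$. Choose $a>0$ so small that $d_M(m,m')\le10a$ implies $d_M(m,m')\le2d(\iota m,\iota m')$.

Take disjoint copies of the balls $B(\iota m,a)$, and glue two of them along their intersection whenever $d_M(m,m')<5a$. This relation is transitive. Indeed, two centres linked through a third have $d_M<10a$ and ambient distance less than $2a$, hence $d_M<4a$.

The result is a manifold $\hat Q$ with a local isometry to $Q$, in which $M$ is uniformly embedded. The proof of Theorem 1.4 takes place in a uniform neighborhood of $M$, so it applies to the pulled back fields on $\hat Q$. Projection to $Q$ gives the persistent immersed manifold.

### 5.3 Necessity of normal hyperbolicity

We finish with a noncompact counterpart of Mañé's theorem [M1], for time-dependent perturbations.

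**Proposition 5.1 (Persistent manifolds are NHIMs).** *If assertions 1 and 3 of Theorem 1.4 hold for some positive $\delta,\eta,\varepsilon,L$, then $M$ is a NHIM.*

*Proof.* Let $\|w\|<\varepsilon$ and $\|\nabla w\|<\delta$. As in Section 4.1, assertion 3 shows that a curve in $U_\eta$ with small defect at most $\tau$ for $v+w$ satisfies
$$d(y(t),M_t(w))\le2L\tau.\tag{5.1}$$
Work along an orbit in $M$. Let $\bar\xi$ denote the component of $\xi$ in $N=TM^\perp$, and let $\bar A$ be the bounded system induced by $A_m$ on $N\cong TQ/TM$.

*The normal dichotomy.* Let $f$ be a bounded section of $N$, and perturb $v$ by the bump field with value $\tau f$. By assertion 3, there is a solution that starts within $2L\tau\|f\|$ of $m$ and stays within this distance of $M$. Divide it by $\tau$ in moving coordinates and let $\tau\to0$ along a subsequence. We obtain a solution of $\dot\xi=A_m\xi+f$ with $\|\bar\xi\|\le2L\|f\|$.

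Next let $\nu$ be a bounded solution of $\dot\nu=\bar A\nu$. Take $\phi$ with compact support, $\phi(0)=1$ and $|\dot\phi|\le\kappa$. By solving the tangential equation, lift $\phi\nu$ to a section $\xi$ with $\dot\xi-A_m\xi=\dot\phi\,\nu$.

At the ends of the support of $\phi$, the curve $\tau\xi$ is within $o(\tau)$ of $M$. Join it there to orbits in $M$. Then (5.1) gives $|\nu(0)|\le CL\kappa\|\nu\|$, and letting $\kappa\to0$ shows that $\nu=0$.

By Perron's theorem, $N=N^-\oplus N^+$ with uniform dichotomy constants. The dimensions can be read off from the singular values at one large time, so they are constant on the connected manifold $M$.

Linearization at the nearest point of $M$ gives a $T_1$ such that $d(y,M)\le\frac14\max_\pm d(\Phi^{\pm T_1}y,M)$ near $M$. So forward orbits of $v$ that stay sufficiently close to $M$ approach it at a uniform exponential rate.

*Domination.* Fix a small $\kappa>0$. At time $s$, let $c\in TM$ and $\nu\in N^-$ satisfy $|\nu|\le\kappa|c|$. Insert before $s$ a matrix that takes $c$ to $c+\nu$. Realize this as in Section 4.2 by a perturbation $w$ of small amplitude, and let $\xi$ be the linear solution with $\xi(s)=c+\nu$.

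Then $\xi(s-1)\in TM$, and $\bar\xi(\ell)\to0$ as $\ell\to\infty$. Join the curve $\tau\xi|_{[s-1,\ell]}$ to orbits in $M$. Its defect is $O(\tau|\bar\xi(\ell)|)+o(\tau)$. Letting $\tau\to0$ and then $\ell\to\infty$ in (5.1) shows that $\xi(t)$ is tangent to $M_t(w)$.

These perturbations have common $C^r$ data, so the manifolds $M_t(w)$ are uniformly $C^1$. They approach $M$ uniformly as $t-s\to\infty$. Hence the angle between $\xi(t)$ and $TM$ tends to zero uniformly.

Write the unperturbed $\Psi(s+T,s)$ on $TM\oplus N^-$ as $(c,\nu)\mapsto(P(c+H\nu),D\nu)$. For one large $T$ we have shown that
$$|D\nu|\le\tfrac\kappa4|P(c+H\nu)|\qquad\text{whenever }|\nu|\le\kappa|c|.$$
Since $D$ is invertible, the choice $c=-H\nu$ shows that $\|H\|\le1/\kappa$. The choice $c=-H\nu+2c'/\kappa$, with unit vectors $\nu$ and $c'$, then gives $\|D\|\,\|P^{-1}\|\le\frac12$.

Therefore $X_s=P^{-1}X_{s+T}D-H$, $s\in T\mathbb Z$, has a solution $X_s\colon N^-\to TM$ with $\|X_s\|\le2/\kappa$. Its graph, transported by the flow, is an invariant bundle $E^-$ that satisfies the first inequality of (1.1) for $0\le j\le1$. Time reversal gives $E^+$, and the projections of $E^-\oplus TM\oplus E^+$ are bounded. ∎
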